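\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\p}{\partial}
\newcommand{\X}{\mathcal X}
\newcommand{\HH}{\mathcal H}
\newcommand{\NN}{\mathcal N}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\res}{res}

\title[Boundary determination on rough domains and the noise threshold]{Boundary determination of electromagnetic parameters on rough domains and the sharp threshold for corrupted data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the recovery of the boundary values of the permeability and the complex permittivity in the time-harmonic Maxwell equations. With ideal data, either the local admittance map or the local impedance map determines both values, constructively and with Lipschitz stability. The domain may be any bounded open set whose complement is not Lebesgue null near the point, and the bounded parameters need only have a limit there. When the two maps are corrupted by white noise modelled on $H^s$ of a Lipschitz boundary, almost sure recovery is possible if and only if $s\le1$. If the permittivity must be recovered from the admittance map, the condition is $s\le0$. We also find optimal rates of convergence in the number of measurements.
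\end{abstract}

\maketitle

\section{Introduction}

Interior uniqueness theorems for Maxwell's equations with parameters of low regularity, such as \cite{CZ,Pi}, rely on knowing the parameters on the boundary. Caro, Lai, Lin and Zhou \cite{CLLZ} reconstructed Lipschitz parameters at almost every point of a Lipschitz boundary. They also considered data corrupted by white noise at the levels $H^{-1}$ and $L^2$, and suggested that noise at higher levels might be filtered too. In this article we first remove the regularity hypotheses from their reconstruction theorem. We then determine exactly which levels of noise can be filtered, and how fast.

\subsection{Maxwell system}

Let $\Omega\subset\R^3$ be a bounded open set, let $\omega>0$, and consider
\begin{equation}\label{max}
\curl E-i\omega\mu H=0,\qquad \curl H+i\omega\gamma E=0\qquad\text{in }\Omega .
\end{equation}
The functions $\mu,\gamma\in L^\infty(\Omega;\mathbb C)$ have real parts bounded below by a positive constant. This includes the physical case of a real permeability $\mu$ and $\gamma=\varepsilon+i\sigma/\omega$.

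Write $\|\cdot\|$ for the norm of $L^2(\Omega)$. Let $\X=H(\curl;\Omega)$, with $\|F\|_\X^2=\|F\|^2+\omega^{-2}\|\curl F\|^2$, and let $\X_0$ be the closure of $(C_c^\infty(\Omega))^3$ in $\X$. Define the symmetric bilinear form
\[
a_{\mu,\gamma}(E,F)=\int_\Omega \gamma E\cdot F-\omega^{-2}\mu^{-1}\curl E\cdot\curl F\,dx .
\]
We call $(\mu,\gamma)$ \emph{admissible} if $a_{\mu,\gamma}$ and $a_{\gamma,\mu}$ induce isomorphisms from $\X_0$ onto its dual, and we write $K$ for the larger norm of the two inverses. On a Lipschitz domain this is the usual assumption that $\omega$ is not an eigenvalue. On any open set it holds, by the Lax--Milgram theorem, if $\mu$ is real and $\sigma$ has a positive lower bound.

Boundary data are classes $f=[F]\in\X/\X_0$. Each class contains a unique $E^f$ with $a_{\mu,\gamma}(E^f,\cdot)=0$ on $\X_0$, and $E^f$ is the electric field of a solution of \eqref{max}. The \emph{admittance} and \emph{impedance} forms are
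\[
A_{\mu,\gamma}(f,[G])=a_{\mu,\gamma}(E^f,G),\qquad I_{\mu,\gamma}=A_{\gamma,\mu}.
\]
On a Lipschitz domain, $[F]$ is identified with $\nu\times F\in H^{-1/2}(\mathrm{Div};\p\Omega)$, see \cite{BCS}. Green's formula and the symmetry $(E,H,\mu,\gamma)\mapsto(H,-E,\gamma,\mu)$ then give
\[
A_{\mu,\gamma}(f,g)=\frac i\omega\int_{\p\Omega}\Lambda^Af\cdot(g\times\nu)\,dS,\qquad
I_{\mu,\gamma}(f,g)=-\frac i\omega\int_{\p\Omega}\Lambda^If\cdot(g\times\nu)\,dS,
\]
where $\Lambda^A:\nu\times E\mapsto\nu\times H$ and $\Lambda^I:\nu\times H\mapsto\nu\times E$. Up to constant factors and conjugations, these are the data of \cite{CLLZ}. Every statement about $A$ below also holds for $I$, with $\mu$ and $\gamma$ exchanged.

A function $q\in L^\infty(\Omega)$ has \emph{limit} $q(P)$, respectively \emph{approximate limit} $q(P)$, at $P\in\p\Omega$ if
\[
\|q-q(P)\|_{L^\infty(\Omega\cap B(P,r))}\to0,\qquad\text{respectively}\qquad r^{-3}\int_{\Omega\cap B(P,r)}|q-q(P)|\,dx\to0,
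\]
as $r\to0$. The essential boundary $\p^*\Omega$ consists of the points at which neither $\Omega$ nor its complement has density zero. For an open set $\mathcal O$, let $\|A\|_{\mathcal O}$ be the supremum of $|A([F],[G])|$ over $F,G$ in the unit ball of $\X$ that vanish outside $\mathcal O$.

\begin{theorem}[Boundary identifiability on arbitrary open sets]\label{T1}
Let $\Omega\subset\R^3$ be a bounded open set and $P\in\p\Omega$. Assume that either
\begin{itemize}
\item[(a)] $|B(P,r)\setminus\Omega|>0$ for all $r>0$, and values at $P$ are understood as limits; or
\item[(b)] $P\in\p^*\Omega$, and values at $P$ are understood as approximate limits.
\end{itemize}
Then the following formulas hold for admissible pairs, each one whenever the values at $P$ that appear in it exist.
\begin{itemize}
\item[(1)] \textbf{Pointwise reconstruction.} There are explicit real boundary data $f_N^\gamma,f_N^\mu$, independent of the parameters and supported in balls shrinking to $P$, such that
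\[
\lim_{N\to\infty}A_{\mu,\gamma}(f_N^\gamma,f_N^\gamma)=\gamma(P),\qquad
\lim_{N\to\infty}A_{\mu,\gamma}(f_N^\mu,f_N^\mu)=-\frac1{\mu(P)} .
\]
\item[(2)] \textbf{Unique determination and stability.} For every neighbourhood $\mathcal O$ of $P$,
\[
|\gamma_1(P)-\gamma_2(P)|\le\|A_{\mu_1,\gamma_1}-A_{\mu_2,\gamma_2}\|_{\mathcal O},\qquad
\Big|\frac1{\mu_1(P)}-\frac1{\mu_2(P)}\Big|\le\|A_{\mu_1,\gamma_1}-A_{\mu_2,\gamma_2}\|_{\mathcal O}.
\]
\end{itemize}
\end{theorem}

\begin{remark}
If $\Omega$ is the interior of its closure, (a) applies at every boundary point. If $\Omega$ is Lipschitz, so does (b), and it covers nontangential limits and traces of $BV$ functions. Some condition on $P$ is natural: deleting a point from $\Omega$ changes neither $\X$ nor $\X_0$, so the value at a puncture is an interior value. The theorem does not cover slits.
\end{remark}

Boundary determination for the Calder\'on problem goes back to \cite{KV,SU}. Alessandrini \cite{Al} introduced solutions with a pole just outside the domain, and Brown \cite{Br} gave a pointwise formula on Lipschitz domains. Boundary stability for Lipschitz conductivities on a class of Sobolev extension domains is proved in \cite{CHR}. For smooth Maxwell systems, the parameters can be read from the symbols of the boundary maps \cite{Mc,JM,HT}.

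The closest result to Theorem \ref{T1} is \cite[Theorem 1.1]{CLLZ}. It requires a Lipschitz boundary and Lipschitz parameters, holds at almost every point, and uses one map for each parameter. H\"older stability at the boundary was anticipated in \cite{Ca}; part (2) gives Lipschitz stability for the boundary values. Our proof combines exterior singularities, as in \cite{Al}, with the idea in \cite{CLLZ} of writing a harmonic gradient as the curl of a smaller field. We spread the singularity over a measurable subset of the complement, and we use the smaller field as a second probe.

\subsection{Corrupted data}

Now let $\Omega$ be a bounded Lipschitz domain. For $|s|\le1$, $H^s(\p\Omega)$ is the usual Sobolev space. For $s>1$ it is the trace space of $H^{s+1/2}(\R^3)$. Put
\[
\HH^s=(H^s(\p\Omega))^3\quad(-1\le s\le0),\qquad \HH^s=\{\nu\times F:F\in(H^s(\p\Omega))^3\}\quad(s>0).
\]
The second space carries the quotient norm. On a smooth boundary it is the space of tangential $H^s$ fields. We write $\|\cdot\|_s$ and $(\cdot|\cdot)$ for the norm and inner product of $\HH^s$.

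Let $\{\mathbf e_j\}$ be an orthonormal basis of $\HH^s$, and let $X_{jk}$ be independent centred complex Gaussians with $\E|X_{jk}|^2=1$ and $\E X_{jk}^2=0$. Following \cite{CG,CLLZ}, the corrupted admittance form at level $s$, with amplitude $\delta>0$, is
\begin{equation}\label{noise}
\NN^A(f,g)=A_{\mu,\gamma}(f,g)+\delta\sum_{j,k}(f|\mathbf e_j)(g|\mathbf e_k)X_{jk},\qquad f,g\in\HH^s\cap H^{-1/2}(\mathrm{Div};\p\Omega).
\end{equation}
We define $\NN^I$ in the same way, with an independent array. Both terms in \eqref{noise} are taken bilinear, since a sesquilinear signal could be separated algebraically from a bilinear noise. Our reconstructions use real inputs and one form at a time, so they do not depend on these two conventions.

\begin{theorem}[The threshold]\label{T2}
Let $\Omega$ be a bounded Lipschitz domain, let $\Gamma\subset\p\Omega$ be nonempty and relatively open, and let $\delta>0$. All pairs are assumed admissible.
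\begin{itemize}
\item[(1)] \textbf{Unique determination.} Let $q=\mu$ and $-1\le s\le1$, or let $q=\gamma$ and $-1\le s\le0$. From $\NN^A$ at countably many explicit inputs supported in $\Gamma$, one reconstructs almost surely
\begin{itemize}
\item[(a)] the value $q(P)$, for any given $P\in\Gamma$ at which $q$ has a limit;
\item[(b)] the function $q|_\Gamma\in L^\infty(\Gamma)$, if $q$ has an approximate limit at almost every point of $\Gamma$.
\end{itemize}
\item[(2)] \textbf{Sharpness.} If $s>1$, the laws of $(\NN^A,\NN^I)$ for any two pairs are mutually absolutely continuous. If $s>0$, the laws of $\NN^A$ for any two pairs with $\mu_1=\mu_2=1$ are mutually absolutely continuous.
\end{itemize}
\end{theorem}

Thus the two forms together determine both boundary values almost surely exactly when $s\le1$. For $s>1$, no procedure can distinguish even two constant media with probability one.

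To state the rates, fix $P\in\p\Omega$, $0<\alpha\le1$ and $M\ge4$. Let $\mathcal C$ be the class of admissible pairs such that $K\le M$, and such that $\mu$ and $\gamma$ have $C^{0,\alpha}(\overline\Omega)$ norms at most $M$ and real parts at least $1/M$. For $q\in\{\mu,\gamma\}$, set
\[
R_n(q)=\inf\ \sup_{(\mu,\gamma)\in\mathcal C}\E|\hat q-q(P)| .
\]
The infimum runs over all choices, made in advance, of $n$ evaluations of $\NN^A$ or $\NN^I$, and over all measurable functions $\hat q$ of the outcomes. We write $R_n^A(q)$ when only $\NN^A$ may be used. For $1/2\le t\le1$, put
\[
\Sigma_t(n)=\sum_{j=1}^nj^{1-2t},\qquad \mathfrak r_t(n,\delta)=\Big(\frac{\delta^2}{\Sigma_t(n)}\Big)^{\frac{\alpha}{2\alpha+4t-2}} .
\]
Note that $\Sigma_t(n)\simeq n^{2-2t}$ for $t<1$, while $\Sigma_1(n)\simeq\log(n+1)$.

\begin{theorem}[Rates of convergence]\label{T3}
Let $\Omega$ be a bounded Lipschitz domain. The following hold uniformly in $n\ge1$ and $0<\delta\le1$.
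\begin{itemize}
\item[(1)] \textbf{Optimal rates.} If $1/2\le s\le1$, then $R_n(\gamma)=R_n(\mu)\simeq R_n^A(\mu)\simeq\mathfrak r_s(n,\delta)$.
\item[(2)] \textbf{Permittivity from admittance.} If $-1/2\le s\le0$, then $R_n^A(\gamma)\lesssim\mathfrak r_{s+1}(n,\delta)$. The reverse inequality holds if $s=0$, and on the whole range if $\p\Omega$ is $C^{1,1}$.
\item[(3)] \textbf{One evaluation.} Let $p=-1/\mu$ and $t=\max(s,0)$, or let $p=\gamma$ and $t=s+1$. If $t<1/2$, there are explicit inputs $f_\ell$, for all small $\ell>0$, such that on $\mathcal C$ and for $0<\epsilon<1$,
\[
\PP\Big\{|\NN^A(f_\ell,f_\ell)-p(P)|\le C\big(\ell^\alpha+\delta\ell^{1-2t}\sqrt{\log(1/\epsilon)}\big)\Big\}\ge1-\epsilon .
\]
\end{itemize}
\end{theorem}

We do not know whether the rate in (2) is optimal for $-1/2\le s<0$ on every Lipschitz domain.

For $s=-1$ and Lipschitz parameters, (3) gives an error $O(1/N)$ at frequency $N=1/\ell$, at every boundary point. The rate stated in \cite[Theorem 1.3]{CLLZ} is $N^{-\theta/2}$ with $\theta<1$, at almost every point. For $s=0$, (3) shows that no averaging is needed if $\mu$ is taken from $\NN^A$ and $\gamma$ from $\NN^I$.

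Caro and Mero\~no \cite{CM} studied the model \eqref{noise} for pseudodifferential operators on $\R^d$. Their averages of wave packets recover a symbol of order $m$ when $m>2s-1/2$, and they prove that those averages fail otherwise. For $m=1$ this is the range $s<3/4$. We reach $s=1$ by averaging over positions as well as scales, and our negative result applies to all procedures. For interior recovery of a conductivity as the noise amplitude tends to zero, see \cite{AN}.

\begin{remark}
Recovery of $\gamma$ from $\NN^A$ at $s=0$ is stated for $C^{1,1}$ boundaries in \cite[Theorem 1.4]{CLLZ}. The proof in the arXiv version uses a bound $\|f_N\|_{L^2}\le C$, deduced in Lemma 3.6 there from $DF(0,0)(\vec e_d\times\alpha)=0$, in the notation of that paper. However, $DF$ is invertible and $\vec e_d\times\alpha\ne0$, so that $\|f_N\|_{L^2}^2\simeq N$. We do not use that theorem. Theorem \ref{T2} proves recovery at $s=0$ by a different estimator, on all Lipschitz domains. Theorem \ref{T3} shows that the best rate there is logarithmic in $n$.
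\end{remark}

\subsection{Outline}
Section \ref{S2} proves Theorem \ref{T1}. Section \ref{S3} constructs the estimators for corrupted data, and Section \ref{S4} proves the negative results and the lower bounds. The elasticity system, which is also studied in \cite{CLLZ}, is not considered here.

\section{Boundary determination of electromagnetic parameters}\label{S2}

\subsection{Preliminaries}
We abbreviate $a=a_{\mu,\gamma}$ and $A=A_{\mu,\gamma}$. To treat both parameters at once, we set
\[
p=\gamma\quad\text{if }q=\gamma,\qquad p=-1/\mu\quad\text{if }q=\mu .
\]
If $q$ has a limit or an approximate limit at a point, then so does $p$. For $F\in\X$, let $\res(F)$ be the norm of $a(F,\cdot)$ as a functional on $\X_0$.

\begin{lemma}\label{Lres}
For $f=[F]$ we have $|A(f,f)-a(F,F)|\le K\res(F)^2$.
\end{lemma}

\begin{proof}
The field $w=E^f-F\in\X_0$ satisfies $a(w,\cdot)=-a(F,\cdot)$ on $\X_0$. Hence $\|w\|_\X\le K\res(F)$. By symmetry, $A(f,f)-a(F,F)=a(F,w)$.
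\end{proof}

\subsection{Reconstruction of $\gamma$ and $\mu$}
A \emph{source} is a real, bounded, compactly supported function $\varrho$ that vanishes almost everywhere in $\Omega$. With $\Phi(x)=(4\pi|x|)^{-1}$, put
\[
u=\Phi*\varrho,\qquad v=\p_3u,\qquad L=\nabla u\times\vec e_3 .
\]
Then $|v|^2+|L|^2=|\nabla u|^2$. Since $u$ is harmonic in $\Omega$, we have $\curl L=\nabla v$ there. Integration by parts and density give
\begin{equation}\label{ibp}
\int_\Omega\nabla v\cdot\psi=\int_\Omega L\cdot\curl\psi,\qquad\int_\Omega\nabla v\cdot\curl\psi=0\qquad(\psi\in\X_0).
\end{equation}
The source is \emph{normalized} if $\|\nabla v\|=1$. Given $\chi\in C_c^\infty(\R^3;[0,1])$, define
\begin{equation}\label{probes}
F^\gamma=\nabla(\chi v),\qquad F^\mu=\omega\chi L,\qquad f^q=[F^q],
\end{equation}
and set $\kappa=(1+\|\nabla\chi\|_\infty)\|\nabla u\|+\|(1-\chi)\nabla v\|$.

\begin{proposition}\label{Pfreeze}
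Suppose that the source is normalized, $\kappa\le1$, and $c$ is a constant with $|c|\le\|p\|_\infty$. Then $\big|\|F^q\|_\X-1\big|\le C\kappa$ and
\[
|A(f^q,f^q)-c|\le C\Big(\kappa+\int_\Omega|p-c|\,|\nabla v|^2dx\Big),
\]
where $C$ depends only on $\omega$ and on bounds for $K$, $\|\gamma\|_\infty$ and $\|\mu^{-1}\|_\infty$.
\end{proposition}

\begin{proof}
For $F=F^\gamma$ we have $\curl F=0$ and $\|F-\nabla v\|\le\kappa$. By \eqref{ibp}, for $\psi\in\X_0$,
\[
a(F,\psi)=\int_\Omega(pF-c\nabla v)\cdot\psi+c\int_\Omega L\cdot\curl\psi .
\]
For $F=F^\mu$ we have $\|F\|\le\omega\kappa$ and $\|\omega^{-1}\curl F-\nabla v\|\le\kappa$. Again by \eqref{ibp},
\[
a(F,\psi)=\int_\Omega\gamma F\cdot\psi+\omega^{-1}\int_\Omega(p\,\omega^{-1}\curl F-c\nabla v)\cdot\curl\psi .
\]
In both cases we obtain $\|F\|_\X=1+O(\kappa)$ and
\[
a(F,F)=c+\int_\Omega(p-c)|\nabla v|^2+O(\kappa),\qquad \res(F)\lesssim\kappa+\|(p-c)\nabla v\| .
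\]
Since $\|(p-c)\nabla v\|^2\le2\|p\|_\infty\int_\Omega|p-c||\nabla v|^2$, Lemma \ref{Lres} completes the proof.
\end{proof}

The next lemma finds a source in any ball that is shared between $\Omega$ and its complement.

\begin{lemma}\label{Lsource}
Let $B=B(z,\ell)$ satisfy $\theta\le|B\cap\Omega|/|B|\le1-\theta$, where $\theta>0$. There is a normalized source, equal to a multiple of the indicator of a subset of $B\setminus\Omega$, such that
\[
\|\nabla u\|\le C_\theta\ell,\qquad\|\nabla v\|_{L^4(\Omega)}\le C_\theta\ell^{-3/4},\qquad|\nabla v(x)|\le\frac{C_\theta\ell^{3/2}}{|x-z|^3}\quad\text{for }|x-z|\ge2\ell .
\]
\end{lemma}

\begin{proof}
The kernel $k=\nabla\p_3\Phi$ satisfies $|k(x)|\ge(4\pi|x|^3)^{-1}$ and $|\nabla k(x)|\lesssim|x|^{-4}$. Hence there is an absolute constant $m\ge2$ such that
\[
|k(x-y')-k(x-y)|\le\tfrac12|k(x-y)|\qquad\text{whenever }|x-y|\ge m|y-y'| .
\]
Let $b=m^{-1}(\theta/2)^{1/3}$, and cover $B$ by $O(b^{-3})$ balls of radius $b\ell$ centred in $B$. For one of them, $B(y,b\ell)$, the set $Z=(B(y,b\ell)\cap B)\setminus\Omega$ has measure at least $c_\theta\ell^3$.

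The set $(B\cap\Omega)\setminus B(y,mb\ell)$ has measure at least $\theta|B|/2$. On this set,
\[
|k*1_Z(x)|\ge\tfrac12|Z|\,|k(x-y)|\ge c_\theta' .
\]
So the source $1_Z$ has $\|\nabla v\|\ge c_\theta''\ell^{3/2}$. It also satisfies
\[
|\nabla u(x)|\lesssim\ell(1+|x-z|/\ell)^{-2},\qquad |\nabla v(x)|\lesssim\ell^3|x-z|^{-3}\quad\text{for }|x-z|\ge2\ell,
\]
and $\|\nabla v\|_{L^4}\lesssim\ell^{3/4}$ by the Calder\'on--Zygmund inequality. Dividing by $\|\nabla v\|$ gives the three bounds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
We first find balls $B(z_N,\ell_N)$, with $z_N\to P$ and $\ell_N\to0$, that satisfy the hypothesis of Lemma \ref{Lsource} with a fixed $\theta$.

In case (a), $B(P,1/N)$ contains a point of $\Omega$ and a density point of the complement. Move the centre of a sufficiently small ball along the segment from one to the other. At some position, $\Omega$ occupies exactly half of the ball.

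In case (b), take $z_N=P$. The proportion of $B(P,\ell)$ occupied by $\Omega$ is continuous in $\ell$, and tends neither to $0$ nor to $1$ as $\ell\to0$. It therefore has a limit point in $(0,1)$.

Take the sources from Lemma \ref{Lsource} and the cutoffs $\chi_N(x)=\chi_0((x-z_N)/\ell_N^{1/2})$, where $\chi_0$ is a fixed cutoff equal to $1$ on $B(0,1)$. Then $\kappa\lesssim\ell_N^{1/2}$. For $R\ge2$, the Cauchy--Schwarz inequality and Lemma \ref{Lsource} give
\[
\int_\Omega|p-p(P)||\nabla v_N|^2\lesssim\Big(\ell_N^{-3}\int_{\Omega\cap B(z_N,R\ell_N)}|p-p(P)|^2\Big)^{1/2}+R^{-3}.
\]
For fixed $R$, the first term tends to zero in both cases (a) and (b). Letting $N\to\infty$ and then $R\to\infty$, we obtain (1) from Proposition \ref{Pfreeze}. Since $\|F_N^q\|_\X\to1$ and $F_N^q$ vanishes outside $\mathcal O$ for large $N$, (2) follows from (1).
\end{proof}

\section{Boundary determination with corrupted data}\label{S3}

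From now on $\Omega$ is a bounded Lipschitz domain. We use two known facts.
\begin{itemize}
\item[(L1)] If $U$ is harmonic in $\Omega$ and $U^*$ is its nontangential maximal function, then $\|U^*\|_{L^2(\p\Omega)}\simeq\|U\|_{H^{1/2}(\Omega)}$. When these norms are finite, $U$ has nontangential limits almost everywhere. See \cite{Da} and \cite[\S\S4--5]{JK}.
\item[(L2)] The tangential operator $\nu\times\nabla$ is bounded from $H^t(\p\Omega)$ to $(H^{t-1}(\p\Omega))^3$ for $0\le t\le1$. This is immediate for $t=1$, and the other cases follow by duality and interpolation.
\end{itemize}
Set $t_0=\max(s,0)$ if $q=\mu$, and $t_0=s+1$ if $q=\gamma$. The hypothesis of Theorem \ref{T2}(1) says that $t_0\le1$.

\subsection{A dyadic family of dipoles}
Fix $P\in\Gamma$ and choose coordinates in which $\Omega=\{x_3>\phi(x')\}$ near $P$, with $\phi$ Lipschitz. Write $\hat x=(x',\phi(x'))$. Fix a cutoff $\chi$ that equals $1$ near $P$ and whose support meets $\p\Omega$ only within $\Gamma$. Fix also a sufficiently small square $S_0\subset\R^2$, of side $r_0\le\min(1,\operatorname{diam}\Omega)$, centred at the projection $P'$ of $P$.

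Let $b=(8(1+\|\nabla\phi\|_\infty))^{-1}$, and let $\eta\ge0$ be a nonzero smooth radial function supported in $B(0,b)$. For a square $Q\subset S_0$ with side $\ell=\ell_Q$ and centre $x_Q'$, define
\[
y_Q=(x'_Q,\phi(x_Q')-\ell),\qquad\varrho_Q(x)=c_Q\,\ell^{-3/2}\eta((x-y_Q)/\ell).
\]
On $B(y_Q,2b\ell)$ we have $|\phi(x')-x_3-\ell|\le\ell/4$. So $\varrho_Q$ is a source, and distinct dyadic subsquares of a given square have sources with disjoint supports. We choose $c_Q>0$ so that $\varrho_Q$ is normalized. Let $u_Q$, $v_Q$ and $f_Q=f_Q^q$ be the associated objects, as in \eqref{probes}.

By the mean value property, $u_Q=c_Q\ell^{3/2}(\int\eta)\,\Phi(\cdot-y_Q)$ near $\overline\Omega$. For $y\in\overline\Omega$ and $x'\in Q$ we have $|y-y_Q|\simeq\ell+|y-\hat x|$. Moreover, $\Omega$ contains a ball of radius $\simeq\ell$ at distance $\simeq\ell$ from $y_Q$. It follows that $c_Q\simeq1$ and
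\begin{equation}\label{size}
|\nabla^ku_Q(y)|\lesssim\ell^{3/2}(\ell+|y-\hat x|)^{-1-k}\qquad(k=1,2).
\end{equation}
In particular $\kappa\lesssim\ell$. Proposition \ref{Pfreeze} now gives, for $x'\in Q$ and $|c|\le\|p\|_\infty$,
\begin{equation}\label{bias}
|A(f_Q,f_Q)-c|\lesssim\ell+\int_\Omega|p(y)-c|\,\frac{\ell^3\,dy}{(\ell+|y-\hat x|)^6}.
\end{equation}

\begin{lemma}\label{Lbessel}
Let $t_0\le t\le1$. Then $\|f_Q\|_s^2\lesssim\ell_Q^{1-2t}$. If also $t\ge1/2$, then every finite sum over distinct dyadic subsquares of a square $S\subset S_0$ satisfies
\[
\Big\|\sum_Qz_Qf_Q\Big\|_s^2\lesssim\sum_Q|z_Q|^2\ell_Q^{1-2t}.
\]
\end{lemma}

\begin{proof}
Let $u=\sum z_Qu_Q$. Then
\begin{equation}\label{red}
\Big\|\sum z_Qf_Q\Big\|_s\lesssim\|\nabla u\|_{H^t(\p\Omega)} .
\end{equation}
For $q=\mu$ this follows from the definition of $\HH^s$, and for $q=\gamma$ from (L2).

By \eqref{size}, $\|\nabla u_Q\|^2_{L^2(\p\Omega)}\lesssim\ell_Q$ and $\|\nabla u_Q\|^2_{H^1(\p\Omega)}\lesssim\ell_Q^{-1}$. Interpolation gives the first assertion.

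Since the sources have disjoint supports inside a fixed ball, for $k=0,1$ we have
\[
\|u\|^2_{H^{k+2}(\Omega)}\lesssim\Big\|\sum z_Q\varrho_Q\Big\|_{H^k(\R^3)}^2\lesssim\sum|z_Q|^2\ell_Q^{-2k}.
\]
Interpolating the linear map $(z_Q)\mapsto u$ extends the inequality between the outer terms to $0\le k\le1$. We take $k=t-1/2$. Finally,
\[
\|\nabla u\|_{H^t(\p\Omega)}\lesssim\|u\|_{H^{t+3/2}(\Omega)} .
\]
For $t<1$ this is the trace theorem. For $t=1$ it is (L1), applied to the harmonic functions $\p_iu$ and $\p_i\p_ju$. Together with \eqref{red}, this proves the lemma.
\end{proof}

\subsection{Filtering the noise}
Let $\max(t_0,1/2)\le t\le1$, and let $S\subset S_0$ be a square of side $r$. Summing over the dyadic subsquares of $S$ of sides $2^{-j}r$, $0\le j<J$, define
\begin{equation}\label{Y}
Y_J(S)=\frac1W\sum_Q\ell_Q^{4t-2}\,\NN^A(f_Q,f_Q),\qquad W=\sum_Q\ell_Q^{4t-2}=r^{4t-2}\sum_{j<J}4^{j(2-2t)} .
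\end{equation}
This estimator uses $(4^J-1)/3$ evaluations. Its expectation is a convex combination of the numbers $A(f_Q,f_Q)$.

\begin{lemma}\label{Lvar}
The variable $Y_J(S)-\E Y_J(S)$ is a complex Gaussian of variance at most $C\delta^2/W$. Consequently $\PP\{|Y_J(S)-\E Y_J(S)|>\epsilon\}\le\exp(-\epsilon^2W/(C\delta^2))$.
\end{lemma}

\begin{proof}
The series in \eqref{noise} defines a linear isometry from $\HH^s\otimes\HH^s$ into $L^2(\PP)$. Let $T$ map the standard basis vector $\mathbf b_Q$ of $\ell^2$ to $\ell_Q^{t-1/2}f_Q$. Lemma \ref{Lbessel} says that $\|T\|\lesssim1$. The standard deviation is therefore
\[
\frac\delta W\Big\|(T\otimes T)\sum_Q\ell_Q^{2t-1}\,\mathbf b_Q\otimes\mathbf b_Q\Big\|\lesssim\frac\delta W\Big(\sum_Q\ell_Q^{4t-2}\Big)^{1/2}=\frac{\delta}{\sqrt W}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}(1)]
Use \eqref{Y} with $t=1$, so that $W=r^2J$.

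(a) Let $S_J$ be the square centred at $P'$ with side $r_0J^{-1/4}$. By \eqref{bias} with $c=p(P)$, we have $A(f_Q,f_Q)\to p(P)$ uniformly over $Q\subset S_J$ as $J\to\infty$. Since $W=r_0^2J^{1/2}$, the probabilities in Lemma \ref{Lvar} are summable in $J$ for every $\epsilon>0$. The Borel--Cantelli lemma gives
\[
\lim_{J\to\infty}Y_J(S_J)=p(P)\qquad\text{almost surely}.
\]

(b) Fix a dyadic subsquare $S$ of $S_0$. Let $Q_j(x')$ be its subsquare of generation $j$ that contains $x'$. Then
\[
\E Y_J(S)=\frac1J\sum_{j<J}\frac1{|S|}\int_SA(f_{Q_j(x')},f_{Q_j(x')})\,dx' .
\]
By \eqref{bias}, the integrands are uniformly bounded. They tend to $p(\hat x)$ as $j\to\infty$ wherever this approximate limit exists. Indeed, for $c=p(\hat x)$ and any $R\ge1$, the integral in \eqref{bias} is at most
\[
\ell^{-3}\int_{\Omega\cap B(\hat x,R\ell)}|p-p(\hat x)|+CR^{-3}.
\]
Dominated convergence, Lemma \ref{Lvar} and the Borel--Cantelli lemma now give
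\[
\lim_{J\to\infty}Y_J(S)=\frac1{|S|}\int_Sp(\hat x)\,dx'\qquad\text{almost surely}.
\]
Countably many such charts cover $\Gamma$. Almost surely, the last formula holds for all dyadic squares of all these charts at once. Lebesgue's differentiation theorem then recovers $p$, and hence $q$, almost everywhere on $\Gamma$.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem \ref{T3}]
If $S$ is centred at $P'$ and has side $r$, then \eqref{bias} gives
\begin{equation}\label{hb}
|A(f_Q,f_Q)-p(P)|\lesssim r^\alpha\qquad(Q\subset S),
\end{equation}
uniformly on $\mathcal C$. For (3), take $f_\ell=f_S$ with $r=\ell$. The noise in $\NN^A(f_\ell,f_\ell)$ is Gaussian with standard deviation $\delta\|f_\ell\|_s^2\lesssim\delta\ell^{1-2t}$, and (3) follows.

For (1) and (2), take $t=t_0$ and the largest $J$ with $(4^J-1)/3\le n$. Then $W\simeq r^{4t-2}\Sigma_t(n)$. By \eqref{hb} and Lemma \ref{Lvar},
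\[
\E|Y_J(S)-p(P)|\lesssim r^\alpha+\delta\, r^{1-2t}\,\Sigma_t(n)^{-1/2}.
\]
Both terms are of order $\mathfrak r_t(n,\delta)$ for
\begin{equation}\label{r}
r=r_0\big(\delta^2/\Sigma_t(n)\big)^{1/(2\alpha+4t-2)} .
\end{equation}
To estimate $\mu(P)$, project $Y_J(S)$ onto the convex set $\{|z|\le M,\ \operatorname{Re}z\le-M^{-3}\}$, which contains $p(P)$. Then apply $z\mapsto-1/z$, which is Lipschitz on that set. Finally, $R_n(\mu)\le R_n^A(\mu)$ by definition, and $R_n(\gamma)=R_n(\mu)$ by symmetry.
\end{proof}

\section{Optimality of the threshold and of the rates}\label{S4}

\subsection{Preliminaries}
We need two more results on Lipschitz domains.
\begin{itemize}
\item[(L3)] The single layer potential $\mathcal Sg=\Phi*(g\,dS)$ is bounded from $L^2(\p\Omega)$ to $H^{3/2}(\Omega)$, and from $H^{-1}(\p\Omega)$ to $H^{1/2}(\Omega)$. See \cite{Ve,JK}.
\item[(L4)] Let $U\in\X$ and $\dv U\in L^2(\Omega)$. If one of $\nu\cdot U$ and $\nu\times U$ belongs to $L^2(\p\Omega)$, then so does the other, and
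\[
\|U\|_{H^{1/2}(\Omega)}+\|U\|_{L^2(\p\Omega)}\lesssim\|U\|_\X+\|\dv U\|+\min\big(\|\nu\cdot U\|_{L^2(\p\Omega)},\|\nu\times U\|_{L^2(\p\Omega)}\big).
\]
This is Costabel's theorem \cite{Co}. If $\p\Omega$ is $C^{1,1}$ and $\nu\cdot U=0$, the left side may be replaced by $\|U\|_{H^1(\Omega)}$, see \cite{ABDG}.
\end{itemize}
Smooth fields are dense in $\{U\in\X:\nu\times U\in L^2(\p\Omega)\}$ with its graph norm \cite[Chapter 3]{Mo}. So the boundary term in Green's formula for two such fields is an ordinary integral.

For an operator $T$ between Hilbert spaces, let $\lambda_j(T)=\inf\{\|T|_V\|:\operatorname{codim}V<j\}$ be its singular values. Recall that
\[
\lambda_{i+j-1}(T_1+T_2)\le\lambda_i(T_1)+\lambda_j(T_2),\qquad\lambda_{i+j-1}(T_1T_2)\le\lambda_i(T_1)\lambda_j(T_2).
\]
We identify bounded bilinear forms with operators. A bounded map defined on a subspace is extended by continuity to its closure, and by zero on the orthogonal complement. If $|D(f,g)|\le\|Tf\|\|Tg\|$, then $\lambda_{2j-1}(D)\le\lambda_j(T)^2$. Reducing to the two-dimensional torus by charts gives
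\begin{equation}\label{weyl}
\lambda_j\big(H^s(\p\Omega)\hookrightarrow H^t(\p\Omega)\big)\lesssim j^{-(s-t)/2}\qquad(0\le t<s\le1).
\end{equation}
The same bound holds for $\HH^s\hookrightarrow\HH^t$, by taking representatives of minimal norm.

Our reference medium is $(\mu,\gamma)=(1,1+i)$. For $\|U\|_\X=1$, the number $a_{\mu,\gamma}(U,\overline U)$ lies on the segment from $1+i$ to $-1$, and $a_{\gamma,\mu}(U,\overline U)$ lies on the segment from $1$ to $(i-1)/2$. Hence this pair is admissible with $K\le\sqrt{10}$. In particular, $\mathcal C$ contains a $C^{0,\alpha}$ neighbourhood of it.

\subsection{Singular values of a local perturbation}

\begin{lemma}\label{Lreg}
For a constant admissible pair and $f\in\HH^s\cap H^{-1/2}(\mathrm{Div};\p\Omega)$, the following hold.
\begin{itemize}
\item[(i)] $\|\curl E^f\|_{H^{s-1/2}(\Omega)}\lesssim\|f\|_s$ if $1/2\le s\le1$.
\item[(ii)] $\|E^f\|_{H^{s+1/2}(\Omega)}\lesssim\|f\|_s$ if $s=0$, or if $-1/2\le s\le0$ and $\p\Omega$ is $C^{1,1}$.
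\end{itemize}
\end{lemma}

\begin{proof}
Let $k^2=\omega^2\mu\gamma$. Given $G\in(L^2(\Omega))^3$ and $F\in(H^1(\p\Omega))^3$, let $w\in\X$ solve
\[
\curl\curl w-k^2w=G,\qquad\nu\times w=\nu\times F .
\]
The field $h=\curl w$ belongs to $\X$ and is divergence free. Its normal trace is $\sum_l(\nu\times\nabla F_l)_l\in L^2(\p\Omega)$. By (L4),
\begin{equation}\label{h}
\|h\|_{H^{1/2}(\Omega)}+\|h\|_{L^2(\p\Omega)}\lesssim\|G\|+\|F\|_{H^1(\p\Omega)} .
\end{equation}
With $G=0$, this is (i) for $s=1$. For $s=1/2$, (i) follows from admissibility, since $(H^1(\Omega))^3\subset\X$. Interpolating the map $F\mapsto\curl E^{\nu\times F}$ proves (i).

For (ii), first let $s=0$ and write $E=E^f$. Two applications of Green's formula give
\begin{equation}\label{dual}
\int_\Omega E\cdot G+\langle\nu\times\curl E,F\rangle=-\int_{\p\Omega}f\cdot h\,dS .
\end{equation}
By \eqref{h}, it follows that
\begin{equation}\label{weak}
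\|E\|+\|\nu\times\curl E\|_{H^{-1}(\p\Omega)}\lesssim\|f\|_0 .
\end{equation}
Apply $-\Delta=\curl\curl-\nabla\dv$ to the distribution $1_\Omega E$ and convolve with $\Phi$. Since $\dv E=0$, this gives the Stratton--Chu formula $E=V+U$ in $\Omega$, with
\[
V=k^2\Phi*(1_\Omega E)-\mathcal S(\nu\times\curl E)-\curl\mathcal Sf,\qquad U=\nabla\mathcal S(\nu\cdot E).
\]
By \eqref{weak} and (L3), $V$ is the sum of an $H^2$ field and a harmonic $H^{1/2}$ field, both of norm $\lesssim\|f\|_0$. By (L1), it has nontangential boundary values with $\|V\|_{L^2(\p\Omega)}\lesssim\|f\|_0$. These values give the tangential trace of $V=E-U\in\X$, as one sees by exhausting $\Omega$ from inside and using dominated convergence.

Thus $U$ is curl free and divergence free, with $\|U\|+\|\nu\times U\|_{L^2(\p\Omega)}\lesssim\|f\|_0$. By (L4), $\|U\|_{H^{1/2}(\Omega)}\lesssim\|f\|_0$. This proves (ii) for $s=0$.

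Now let $\p\Omega$ be $C^{1,1}$ and take $F=0$. By (L4), the map $G\mapsto-h|_{\p\Omega}$ is bounded from $L^2(\Omega)$ to $H^{1/2}(\p\Omega)$, and its values are tangential. Its transpose is bounded from $\HH^{-1/2}$ to $L^2(\Omega)$ and annihilates normal fields. It agrees with $f\mapsto E^f$ on $H^{-1/2}(\mathrm{Div};\p\Omega)$, by \eqref{dual} with the boundary integral read as a duality pairing. By the case $s=0$ and density, the transpose is also bounded from $\HH^0$ to $H^{1/2}(\Omega)$. Interpolation completes the proof.
\end{proof}

\begin{lemma}\label{Lsing}
Let $0\le\tau\le1/2$, $P\in\p\Omega$ and $0<r\le\operatorname{diam}\Omega$. On the space of solutions $U\in H^\tau(\Omega)$ of $(\Delta+k^2)U=0$, restriction to $L^2(\Omega\cap B(P,r))$ has singular values $\lambda_j\lesssim(r/\sqrt j)^\tau$, uniformly in $r$.
\end{lemma}

\begin{proof}
Let $\|U\|_{H^\tau}\le1$. Write $U=\Psi+U_0$, where $\Psi=k^2\Phi*(1_\Omega U)$ and $U_0$ is harmonic. Then $\Psi$ is bounded in $H^1$ of a fixed large ball.

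Sobolev's inequality gives $\|\Psi\|_{L^2(B(P,r))}\lesssim r$. Divide a cube of side $2r$ containing $B(P,r)$ into $m^3$ equal cubes. If $\Psi$ has mean zero on each, Poincar\'e's inequality improves the bound to $r/m$. So this part has singular values $\lesssim rj^{-1/3}\lesssim(r/\sqrt j)^\tau$.

Let $d$ be the distance to $\p\Omega$. For all $\ell>0$,
\begin{equation}\label{layer}
\|U_0\|_{L^2(\Omega\cap\{d<\ell\})}\lesssim\ell^\tau .
\end{equation}
For $\tau=1/2$ this follows from (L1). For $\tau<1/2$ it follows from the fractional Hardy inequality $\|d^{-\tau}U_0\|\lesssim\|U_0\|_{H^\tau}$, see \cite[\S1.4.4]{Gr}. The choice $\ell=r$ gives the bound for $\lambda_1$.

Now let $\ell\le r$. For each $i\ge0$ with $2^i\ell\le r$, consider the set
\[
\Omega\cap B(P,r)\cap\{2^i\ell\le d<2^{i+1}\ell\}.
\]
Cover it by $O(4^{-i}r^2/\ell^2)$ balls $B$ of radius $2^{i-2}\ell$, centred in the set, whose doubles have bounded overlap. The doubles lie in $\Omega\cap\{d<2^{i+2}\ell\}$.

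Require that, at each centre, the terms of degree less than $i$ in the Taylor series of $U_0$ vanish. These are $i^2$ linear conditions per ball, and so $O(r^2/\ell^2)$ conditions in total. Homogeneous harmonic polynomials of different degrees are orthogonal on concentric balls. Hence the conditions imply $\|U_0\|_{L^2(B)}\le2^{-i}\|U_0\|_{L^2(2B)}$. With \eqref{layer}, we obtain
\[
\|U_0\|^2_{L^2(\Omega\cap B(P,r))}\lesssim\ell^{2\tau}+\sum_{i\ge0}4^{-i}(2^i\ell)^{2\tau}\lesssim\ell^{2\tau}
\]
on a subspace of codimension $O(r^2/\ell^2)$. Choosing $\ell\simeq r/\sqrt j$ finishes the proof.
\end{proof}

\begin{proposition}\label{Ppert}
Let $(\mu_0,\gamma_0)$ be a constant admissible pair, and let $(\mu_1,\gamma_1)$ be an admissible pair that agrees with it outside $B(P,r)$, where $r\le\operatorname{diam}\Omega$. Put
\[
\beta=\|\gamma_1-\gamma_0\|_\infty+\|\mu_1^{-1}-\mu_0^{-1}\|_\infty,\qquad D=A_{\mu_1,\gamma_1}-A_{\mu_0,\gamma_0}.
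\]
Then $D$, as a form on $\HH^s$, satisfies
\[
\lambda_j(D)\lesssim\beta(1+K_1\beta)\,(r/\sqrt j)^{2t-1}
\]
in each of the following cases, where $K_1$ is the constant $K$ of $(\mu_1,\gamma_1)$:
\begin{itemize}
\item[(i)] $1/2\le s\le1$ and $t=s$;
\item[(ii)] $\mu_1=\mu_0$, $s$ is as in Lemma \ref{Lreg}(ii), and $t=s+1$.
\end{itemize}
\end{proposition}

\begin{proof}
Use subscripts $0$ and $1$ for the two media, and let $a'=a_1-a_0$. By symmetry of the forms,
\[
D(f,g)=a_1(E_0^f,E_1^g)-a_0(E_0^f,E_1^g)=a'(E_0^f,E_0^g)+a'(E_0^f,w).
\]
Here $w=E_1^g-E_0^g\in\X_0$ solves $a_1(w,\cdot)=-a'(E_0^g,\cdot)$ on $\X_0$.

Let $Tf$ be the restriction to $\Omega\cap B(P,r)$ of $(E_0^f,\curl E_0^f)$ in case (i), and of $E_0^f$ in case (ii). Then $\|w\|_\X\lesssim K_1\beta\|Tg\|$, and hence
\[
|D(f,g)|\lesssim\beta(1+K_1\beta)\|Tf\|\|Tg\| .
\]
The components of $E_0^f$ and $\curl E_0^f$ solve the Helmholtz equation. Lemmas \ref{Lreg} and \ref{Lsing}, with $\tau=t-1/2$, give $\lambda_j(T)\lesssim(r/\sqrt j)^{t-1/2}$. In case (i) we have also used $\|E_0^f\|_{H^{1/2}}\lesssim\|f\|_0\lesssim\|f\|_s$. The proposition follows from the resulting bound for $\lambda_{2j-1}(D)$ in terms of $\lambda_j(T)^2$.
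\end{proof}

\subsection{Proofs of the negative results}

\begin{proof}[Proof of Theorem \ref{T2}(2)]
Suppose that $D=A_{\mu_1,\gamma_1}-A_{\mu_2,\gamma_2}$ is Hilbert--Schmidt on $\HH^s$. The data for the first pair are then obtained from those for the second by replacing $X_{jk}$ with $X_{jk}+\delta^{-1}D(\mathbf e_j,\mathbf e_k)$. This shift is square summable. By the Cameron--Martin theorem \cite[\S2.4]{Bo}, the two arrays have mutually absolutely continuous laws, and therefore so do the data. The same applies to $I$, and by independence to the pair of forms. It remains to check the Hilbert--Schmidt property, which persists when $s$ increases.

Let $1<s<3/2$. Every $f\in\HH^s$ equals $\nu\times F$ for some $F\in(H^{s+1/2}(\R^3))^3$ depending linearly and boundedly on $f$. The traces of $F$ and $\nabla F$ belong to $H^{s-1}(\p\Omega)$, and their $L^2(\p\Omega)$ norms control $\|f\|_1$. Applying \eqref{weyl} twice gives
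\[
\lambda_j(\HH^s\hookrightarrow\HH^{1/2})\lesssim j^{-(s-1)/2}\,j^{-1/4}.
\]
The forms $A$ and $I$ of any admissible pair are bounded on $\HH^{1/2}$. On $\HH^s$ their singular values are therefore $O(j^{1/2-s})$, which is square summable because $s>1$.

Now let $0<s\le1$, and consider an admissible pair $(1,\gamma)$. Proposition \ref{Ppert}(ii), with $r=\operatorname{diam}\Omega$, shows that $A_{1,\gamma}-A_{1,1+i}$ has singular values $O(j^{-1/2})$ on $\HH^0$. By \eqref{weyl} in each variable, its singular values on $\HH^s$ are $O(j^{-1/2-s})$. These are square summable. Subtracting the forms for $\gamma_1$ and $\gamma_2$ completes the proof.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem \ref{T3}]
We use Le Cam's two-point method, see \cite[Chapter 2]{Ts}. For (1), let $q=\mu$ and $t=s$. For (2), let $q=\gamma$ and $t=s+1$. Take $r$ from \eqref{r}. Compare the reference medium with the one obtained by adding
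\[
\epsilon_0\,(r-|x-P|)_+^\alpha
\]
to the parameter $q$. If $\epsilon_0>0$ is a sufficiently small constant, both media belong to $\mathcal C$. Their values of $q(P)$ differ by $\epsilon_0r^\alpha$.

Let $D^A$ and $D^I$ be the differences of their admittance and impedance forms. Proposition \ref{Ppert} gives
\begin{equation}\label{top}
\sum_{j\le n}\lambda_j(D)^2\lesssim\epsilon_0^2\,r^{2\alpha+4t-2}\,\Sigma_t(n)\le\epsilon_0^2\,\delta^2 .
\end{equation}
In case (1) this holds for $D=D^A$ and $D=D^I$. In case (2) it holds for $D=D^A$, which is the only form observed.

Fix evaluations $\NN^A(f_i,g_i)$, at most $n$ in number. Observing them amounts to observing the linear extension of $\NN^A$ on the span $\Xi$ of the tensors $f_i\otimes g_i$. In an orthonormal basis of $\Xi$, the observations are independent complex Gaussians of variance $\delta^2$. The Kullback--Leibler divergence between the two media is thus $\delta^{-2}\|D^A|_\Xi\|^2$. Since $\Xi\subset V\otimes\HH^s$ with $\dim V\le n$, we have
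\[
\|D^A|_\Xi\|^2\le\sum_{j\le n}\lambda_j(D^A)^2 .
\]
The independent evaluations of $\NN^I$ add a term of the same kind. By \eqref{top}, the total divergence is at most $1/2$ if $\epsilon_0$ is small enough. By Pinsker's inequality, the two laws are then within $1/2$ in total variation.

Consequently, for one of the two media, any estimator has error at least $\epsilon_0r^\alpha/2$ with probability at least $1/4$. Its expected error is at least $\epsilon_0r^\alpha/8\simeq\mathfrak r_t(n,\delta)$. This bounds $R_n(\mu)$ from below in case (1), and $R_n^A(\gamma)$ in case (2).
\end{proof}

\end{document}
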